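\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}

\title{A short proof that greedy play is optimal in\\ semi-restricted Rock, Paper, Scissors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rei and Norman play $3n$ rounds of Rock, Paper, Scissors, and Rei must use each move exactly $n$ times. Spiro, Surya and Zeng proved that the greedy strategy is her unique optimal strategy and that Norman's expected score is $\Theta(\sqrt n)$. We give a short, self-contained proof by writing down the exact value of every position. One identity verifies the formula and proves both optimality and uniqueness. The order $\sqrt n$ is then the standard deviation of a binomial variable. The proof also gives an explicit optimal strategy for Norman and a brief derivation of Janson's asymptotic constant.
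\end{abstract}

\section{The theorem}

Label the moves $1,2,3$ so that $i$ beats $i+1$, with indices taken modulo $3$. Let $e_1,e_2,e_3$ be the unit vectors of $\mathbb R^3$, and put $s(x)=x_1+x_2+x_3$.

A \emph{position} is a vector $r\in\mathbb Z_{\ge0}^3$. It means that $s(r)$ rounds remain, in which Rei must play each move $i$ exactly $r_i$ times. Move $i$ is \emph{available} if $r_i\ge1$, and playing it leads to position $r-e_i$. Norman moves simultaneously and without restriction. His score is the number of rounds he wins minus the number he loses.

We use the definitions of \cite{SSZ}. A \emph{strategy} $R$ for Rei assigns to each position $r\neq0$ a probability vector supported on the available moves. Let $S(r;R)$ be the largest expected score that Norman can obtain against $R$ from $r$, and let $S(r)=\min_R S(r;R)$. The strategy $R$ is \emph{optimal} if $S(r;R)=S(r)$ for all $r$. Strategies that depend on the whole history are discussed in Section~\ref{sec:more}.

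The \emph{greedy strategy} plays uniformly when all three moves are available. When only $j$ and $j+1$ are available, it plays them with probabilities $2/3$ and $1/3$ respectively. When only one move is available, it plays that move.

\begin{theorem}[{Spiro, Surya and Zeng \cite[Theorem 1.1]{SSZ}}]\label{thm:main}
The greedy strategy is Rei's unique optimal strategy, and $S(n,n,n)=\Theta(\sqrt n)$.
\end{theorem}

We prove this together with an exact formula. Put
\[
L_j(x)=x_j-x_{j+1},\qquad g(x)=\max_j L_j(x).
\]
Say that Norman \emph{targets} $j$ when he plays $j-1$, the move that beats $j$ and loses to $j+1$. If Rei's move has distribution $p$, then targeting $j$ gains $L_j(p)$ in expectation, and his best expected gain in that round is $g(p)$.

\begin{theorem}\label{thm:formula}
Let $X_N$ be the sum of $N$ independent vectors, each uniform on $\{e_1,e_2,e_3\}$. For every position $r$, the value $S(r)$ equals
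\[
F(r):=\E\, g\bigl(r-X_{s(r)}\bigr).
\]
\end{theorem}

The random moves counted by $X_N$ ignore Rei's restrictions, so $r-X_{s(r)}$ may have negative entries.

\paragraph{Previous work.}
The game was proposed by Spiro \cite{Spiro}. The only complete proof of Theorem~\ref{thm:main} that I know of is the original one \cite{SSZ}. It first proves a strict exchange inequality between $S(r-e_i)$ and $S(r-e_j)$ by a minimal counterexample argument. It then excludes non-greedy distributions by perturbation, in five cases. The bound $O(\sqrt n)$ uses a tail estimate for the time at which a move runs out. The bound $\Omega(\sqrt n)$ uses a spectral inequality and a coupling. These tools also apply to games on other digraphs, which we do not treat here.

Janson \cite{Janson} sharpened the estimate to $S(n,n,n)\sim\sqrt{27n/(4\pi)}$. He takes the optimality of the greedy strategy from \cite{SSZ} and analyses the three phases of greedy play, using stopping times and the Chernoff and Doob inequalities. He leaves Norman's optimal strategy undetermined and remarks that it is likely to be very complicated.

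\paragraph{What is new.}
To my knowledge, Theorem~\ref{thm:formula}, the proof below, and Norman's strategy in Corollary~\ref{cor:norman} are new. The proof needs no exchange inequality, perturbation, stopping time, tail bound, coupling or spectral argument. Its only outside input is that a binomial variable deviates from its mean by order $\sqrt n$.

Two earlier ideas deserve credit. A maximum of three linear forms in multinomial deviations appears in Janson's approximation of the score \cite[Section 3]{Janson}, and Theorem~\ref{thm:formula} is an exact counterpart of it. Choosing a move by simulating the remaining rounds at random is the ``random playout'' method of online learning; see \cite{AW,GPS}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:formula}}

Call $j$ \emph{best for} $x\in\mathbb R^3$ if $L_j(x)=g(x)$. Since $L_j(x)-L_{j-1}(x)=3x_j-s(x)$, comparing $L_j$ with $L_{j-1}$ and $L_{j+1}$ gives
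\begin{equation}\label{eq:best}
j\text{ is best for }x\quad\Longleftrightarrow\quad x_j\ge \frac{s(x)}3\ge x_{j+1}.
\end{equation}
In particular, for a probability vector $p$ supported on the available moves,
\begin{equation}\label{eq:greedy}
p\text{ is greedy}\quad\Longleftrightarrow\quad\text{every available $j$ is best for $p$}.
\end{equation}
Indeed, with three available moves the right side says that every $p_j$ is $\frac13$. With two, $j$ and $j+1$, it says $p_j\ge\frac13\ge p_{j+1}\ge\frac13$, that is, $(p_j,p_{j+1})=(\frac23,\frac13)$. With one, both sides hold.

\paragraph{Step 1: an identity for $F$.}
Fix a position $r\ne0$. Put $N=s(r)$ and $Y=r-X_{N-1}$, and let $J$ be best for $Y$. The vector $Y$ has integer entries with sum $1$, so \eqref{eq:best} rounds to
\begin{equation}\label{eq:round}
Y_J\ge1,\qquad Y_{J+1}\le0 .
\end{equation}

\emph{The values that $J$ takes with positive probability are exactly the available moves.} Indeed, $r_J\ge Y_J\ge1$. Conversely, if $j$ is available, then $X_{N-1}=r-e_j$ has positive probability, and on this event $Y=e_j$ and $J=j$.

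For each $i\in\{1,2,3\}$, the vector $z=Y-e_i$ has sum $0$, and $z_J\ge0\ge z_{J+1}$ by \eqref{eq:round}. By \eqref{eq:best}, $J$ is still best for $z$, so
\[
g(Y-e_i)=L_J(Y-e_i)=g(Y)-L_J(e_i).
\]
Take expectations. When $i$ is available, the left side becomes $F(r-e_i)$. When averaged over all three $i$, the left side becomes $F(r)$ and the right side becomes $\E\,g(Y)$, because $\sum_iL_J(e_i)=0$. Hence
\begin{equation}\label{eq:key}
F(r)=\E\,L_J(e_i)+F(r-e_i)\qquad\text{for every available }i.
\end{equation}

\paragraph{Step 2: optimality and uniqueness.}
Let $R$ be any strategy for Rei, and let $p$ be its distribution at $r$. Norman's moves do not affect Rei's, so he does best by maximizing his expected gain in each round. Thus, summing over the available $i$,
\[
S(r;R)=g(p)+\sum_i p_i\,S(r-e_i;R).
\]
Average \eqref{eq:key} with weights $p_i$ and subtract. The difference $\Delta(r)=S(r;R)-F(r)$ satisfies $\Delta(0)=0$ and
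\begin{equation}\label{eq:excess}
\Delta(r)=\E\bigl[g(p)-L_J(p)\bigr]+\sum_i p_i\,\Delta(r-e_i).
\end{equation}
The first term on the right is nonnegative. It vanishes exactly when every possible value of $J$ is best for $p$. These values are the available moves, so by \eqref{eq:greedy} it vanishes exactly when $p$ is greedy.

By induction on $s(r)$, we get $\Delta\ge0$ for every strategy and $\Delta\equiv0$ for the greedy strategy. So $S=F$, and the greedy strategy is optimal. Conversely, if $R$ is optimal then $\Delta\equiv0$, and \eqref{eq:excess} shows that $R$ is greedy at every position.

\paragraph{Step 3: the size of the score.}
We now know that $S(n,n,n)=\E\,g(D)$, where $D=(n,n,n)-X_{3n}$ has sum $0$. If $j$ is best for $D$, then \eqref{eq:best} gives $g(D)=|D_j|+|D_{j+1}|\ge|D_{j+2}|$. Therefore
\begin{equation}\label{eq:sandwich}
|D_1|\le g(D)\le|D_1|+|D_2|+|D_3|,
\end{equation}
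and by symmetry $\E|D_1|\le S(n,n,n)\le3\,\E|D_1|$.

The variable $n-D_1$ is $\mathrm{Bin}(3n,\frac13)$, so $D_1$ has mean $0$ and variance $2n/3$. Hence $\E|D_1|\le\sqrt{2n/3}$. Also $\E|D_1|\ge\sqrt n\,\Pr(|D_1|\ge\sqrt n)$, and this probability has a positive limit by the central limit theorem. So $S(n,n,n)=\Theta(\sqrt n)$. This proves both theorems. \qed

\section{Further consequences}\label{sec:more}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:norman}
The following strategy is optimal for Norman. At position $r$, draw a fresh copy of $X_{s(r)-1}$ and target the index $J$ that is best for $r-X_{s(r)-1}$. Starting from $r$, this earns exactly $S(r)$ in expectation against every strategy of Rei, even one that depends on the whole history.
\end{corollary}

\begin{proof}
Given the past, $J$ is independent of Rei's current move. If that move is $i$, Norman's expected gain in the round is $\E\,L_J(e_i)$, which is $F(r)-F(r-e_i)$ by \eqref{eq:key}. These gains telescope to $F(r)-F(0)=S(r)$. No strategy earns more against greedy play.
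\end{proof}

\begin{corollary}[Janson \cite{Janson}]
$S(n,n,n)\sim\sqrt{27n/(4\pi)}$ as $n\to\infty$.
\end{corollary}

\begin{proof}
By the central limit theorem, $D/\sqrt n$ converges in distribution to a centred Gaussian vector $Z$ with $s(Z)=0$ and $\operatorname{Var}Z_j=2/3$. By \eqref{eq:sandwich}, the variables $g(D/\sqrt n)$ are bounded in $L^2$, so $S(n,n,n)/\sqrt n\to\E\,g(Z)$. The range of three numbers is half the sum of their pairwise distances, so
\[
g(Z)+g(-Z)=\max_jL_j(Z)-\min_jL_j(Z)=\frac12\sum_j\bigl|L_j(Z)-L_{j-1}(Z)\bigr|=\frac32\sum_j|Z_j|.
\]
Since $Z$ and $-Z$ have the same law, $\E\,g(Z)=\frac94\,\E|Z_1|=\frac94\sqrt{4/(3\pi)}=\sqrt{27/(4\pi)}$.
\end{proof}

\begin{remark}
Uniqueness also holds under two other readings of ``optimal''.

First, suppose only that $R$ is optimal from one starting position $r$, such as $(n,n,n)$. Then $\Delta(r)=0$. By \eqref{eq:excess}, $R$ is greedy at $r$. Greedy play gives every available $i$ positive probability, so also $\Delta(r-e_i)=0$ for each such $i$. By induction, $R$ is greedy at every position that can arise from $r$.

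Second, allow Rei's strategy to depend on the whole history. By Corollary~\ref{cor:norman}, the value is still $F$. Suppose her strategy is optimal after every history. Then its distribution $p$ after a history ending at $r$ satisfies $F(r)=g(p)+\sum_ip_iF(r-e_i)$. By \eqref{eq:key} this says $g(p)=\E\,L_J(p)$, so $p$ is greedy.
\end{remark}

\end{document}
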